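\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Arithmetic Dualizing Complexes]{Balanced and Rigid Dualizing Complexes in the Noncommutative Arithmetic Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Mathematics Subject Classification} 2020. Primary: 16E35; Secondary: 16E45, 16W50, 16W60, 13D45}
\keywords{Dualizing complexes, derived torsion, derived completion, mixed characteristic.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
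\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\LLa}{\mathrm{L}\Lambda}
\newcommand{\Ab}{\bar{A}}
\newcommand{\At}{\tilde{A}}
\newcommand{\Ct}{\tilde{C}}
\newcommand{\Hm}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\begin{abstract}
Let $A$ be a noncommutative noetherian ring, central over a commutative base ring $\K$. Suppose $A$ is either complete semilocal or $\N$-graded, with residue ring finite over $\K$. The ring $A$ need not contain a field, and it need not be flat over $\K$.

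We prove that $A$ has a {\em balanced dualizing complex} if and only if it satisfies the $\chi$ condition on both sides and has finite local cohomological dimension on at least one side. This contains the existence theorem in mixed characteristic for which Vyas and Yekutieli developed the noncommutative MGM Equivalence. Over a field it removes one of the hypotheses of Van den Bergh's existence theorem.

We then show that existence can be tested modulo a central element, such as the prime $p$. Given finite local cohomological dimension, existence is also equivalent to the abstract completion functor of Vyas and Yekutieli being the derived adic completion. Finally we construct {\em rigid dualizing complexes} over filtered rings, relative to a regular base ring such as $\Z$.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $A$ be a noncommutative ring, noetherian on both sides. A {\em dualizing complex} over $A$ is a complex of bimodules $R$ for which $\RHom_A(-,R)$ is a duality between the bounded derived categories of finite left modules and finite right modules. This notion is due to A. Yekutieli \cite{Ye1}. For graded rings he also singled out the {\em balanced} dualizing complexes, which are those compatible with local duality. The basic existence result is the following.

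\begin{thm}[Van den Bergh, {\cite[Theorem 6.3]{VdB}}] \label{thm:vdb}
A noetherian connected graded algebra over a field has a balanced dualizing complex if and only if it satisfies the $\chi$ condition of \cite{AZ} on both sides, and has finite local cohomological dimension on both sides.
\end{thm}

Van den Bergh used this theorem to produce {\em rigid} dualizing complexes over filtered algebras; see also \cite{YZ}. Q.-S. Wu and J.J. Zhang \cite{WZ} proved an analogue for complete semilocal algebras. All these results require a central base field. The situation without one is called the {\em noncommutative arithmetic setting} in \cite{Ye3}.

R. Vyas and Yekutieli \cite{VY} developed their noncommutative MGM Equivalence as a foundation for an existence theorem over complete semilocal rings of mixed characteristic. They treated rings that are flat over the base. Both the nonflat case and the existence theorem were left to later work, which as far as we know has not appeared.

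{\em In this paper we prove the existence theorem in the arithmetic setting, with no flatness assumption.}

Fix a commutative noetherian ring $\K$ with a dualizing complex $J$, and write $(-)^{\vee}:=\RHom_{\K}(-,J)$. For instance $\K$ can be $\Z$, a field, or any complete noetherian local ring. Let $A$ be a noetherian central $\K$-ring with an ideal $\fa$, in one of two settings.
\begin{itemize}
\item[(C)] The ideal $\fa$ is the Jacobson radical, $A$ is $\fa$-adically complete, and $A/\fa$ has finite length over $\K$.
\item[(G)] The ring $A=\bigoplus_{j\ge0}A_j$ is graded, $\fa=A_{>0}$, and $A_0$ is finite over $\K$. Here $\K$ and $J$ sit in degree $0$, and all modules are graded.
\end{itemize}

The ring $A$ satisfies the {\em left $\chi$ condition} if $\Ext^i_A(A/\fa,M)$ is finite over $\K$ for every $i$ and every finite left module $M$. The {\em local cohomological dimension} $\lcd(A)$ is the cohomological dimension of the $\fa$-torsion functor $\Gamma$ on left modules. Following \cite{Ye3}, the derived category of bimodules $\D(A^{\en})$ is defined by means of a DG ring resolution of $A$. When $A$ is flat over $\K$ this is the ordinary derived category of $A$-bimodules.

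\begin{thm}[Existence] \label{thm:A}
In the settings \textup{(C)} and \textup{(G)} the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $A$ has a balanced dualizing complex $R\in\D(A^{\en})$.
\item[(ii)] $A$ satisfies the left and right $\chi$ conditions, and at least one of $\lcd(A)$ and $\lcd(A^{\op})$ is finite.
\end{enumerate}
When they hold, $R\cong\RG(A)^{\vee}$ and $\lcd(A)=\lcd(A^{\op})$.
\end{thm}

A fuller statement, including local duality, is Theorem \ref{thm:main}. Condition (ii) asks for finite dimension on one side only, so the theorem strengthens Theorem \ref{thm:vdb} even over a field.

The next result shows that existence in mixed characteristic is decided in characteristic $p$.

\begin{thm}[Reduction] \label{thm:B}
Let $x\in\fa$ be a central element, homogeneous in the setting \textup{(G)}. Then $A$ has a balanced dualizing complex if and only if $A/xA$ has one.
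\end{thm}

This is part of Theorem \ref{thm:lift}. One consequence is that a complete semilocal noetherian ring $A$, whose residue ring is finite of characteristic $p$, has a balanced dualizing complex whenever $A/pA$ satisfies a polynomial identity.

In the MGM Equivalence of \cite{VY}, the right adjoint of $\RG$ is the {\em abstract completion functor} $G:=\RHom_A(\RG(A),-)$. Two questions close \cite[Section 8]{VY}. They ask when $G$ is the left derived functor of an additive functor, as it is the derived adic completion $\LLa$ in the commutative case, and whether $G$ has finite cohomological dimension. Vyas \cite{Vy} proved that $G\cong\LLa$ for the ideal generated by a regular normal element. For the adic completion in our two settings there is a complete answer.

\begin{thm}[Abstract and Adic Completion] \label{thm:C}
Assume that $\lcd(A)$ and $\lcd(A^{\op})$ are finite. Then $G\cong\LLa$ if and only if $A$ has a balanced dualizing complex. In that case $G$ has finite cohomological dimension.
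\end{thm}

See Theorem \ref{thm:GL}. Our last main theorem concerns rings that are neither local nor graded.

\begin{thm}[Rigid Dualizing Complexes] \label{thm:D}
Let $A$ be an $\N$-filtered central $\K$-ring. Assume that $\gr(A)$ is as in \textup{(G)} and satisfies condition \textup{(ii)} of Theorem \textup{\ref{thm:A}}. Then $A$ has a dualizing complex. If $\K$ is regular, then $A$ has a rigid dualizing complex relative to $\K$.
\end{thm}

This is Theorem \ref{thm:rigid}. It applies, for example, to every filtered ring whose associated graded ring is commutative, finitely generated over $\Z$, and finite over $\Z$ in degree $0$.

The formula for $R$, and the use of symmetry of derived torsion, go back to \cite{VdB}. The main additional tool is Theorem \ref{thm:GM}. It says that if $\lcd(A)$ is finite, then the {\em left} torsion complex $\RG(A)$ represents derived completion of {\em right} modules. This needs neither flatness nor $\chi$. It lets us transfer finite dimensionality from one side to the other, and it also yields Theorem \ref{thm:C}. The limits of our results are described in Remark \ref{rem:limits}.

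\section{Adic Rings} \label{sec:adic}

Here we isolate the properties shared by the two settings.

\begin{conv} \label{conv}
The base ring $\K$ is commutative and noetherian, and $J$ is a dualizing complex over it, taken to be a bounded complex of injectives. Rings and bimodules are central over $\K$. Modules are left modules unless stated otherwise, and ``finite'' means finitely generated.

Statements may be read in the ungraded or in the graded sense. In the graded reading all rings, including $\K$, and all modules carry an internal $\Z$-grading. Then $\Hom$ is the sum of its homogeneous components, limits and injectives are taken among graded modules, free modules are sums of twists of the ring, and subcategories are closed under twists.
\end{conv}

We put $M^{\vee}:=\Hom_{\K}(M,J)$. If a complex $M$ has $\K$-finite cohomology modules, then so does $M^{\vee}$, and $M\to M^{\vee\vee}$ is a quasi-isomorphism \cite[Section V.2]{RD}.

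For an ideal $\fa\subseteq A$ we write $\Ab_n:=A/\fa^n$ and $\Ab:=A/\fa$.

\begin{dfn} \label{dfn:adic}
The pair $(A,\fa)$ is an {\em adic $\K$-ring} if the following hold.
\begin{enumerate}
\item $A$ is left and right noetherian, and $\Ab$ is finite over $\K$.
\item The map $A\to\varprojlim\Ab_n$ is bijective.
\item The Artin--Rees property holds on both sides. On the left this means that for finite modules $N\subseteq M$ and any $n$, there is $m$ with $\fa^mM\cap N\subseteq\fa^nN$.
\end{enumerate}
\end{dfn}

A module is {\em torsion} if each of its elements is killed by a power of $\fa$. A finite torsion module is finite over $\K$.

\begin{lem} \label{lem:settings}
In the settings \textup{(C)} and \textup{(G)} the pair $(A,\fa)$ is an adic $\K$-ring, and each quotient ring of $A$ belongs to the same setting. Moreover, a $\K$-finite bimodule that is torsion on one side is torsion on the other.
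\end{lem}

\begin{proof}
(C) Inverse limits of finite length modules are exact. Applying this to a finite presentation, we see that every finite module is complete. In particular quotient rings are complete. Given $N\subseteq M$ and $n$, put $M':=M/\fa^nN$ and $N':=N/\fa^nN$. The submodules $\fa^mM'\cap N'$ of the finite length module $N'$ have zero intersection, so one of them is zero. This is the Artin--Rees property. A bimodule as in the statement has finite length over $\K$, so on each side it is killed by a power of the radical.

(G) For a finite module $M$, the filtrations $\{\fa^mM\}$ and $\{M_{\ge m}\}$ are cofinal. This gives completeness in the graded sense, and the Artin--Rees property. A $\K$-finite graded bimodule lives in finitely many degrees, so it is torsion on both sides.
\end{proof}

Until the end of Section \ref{sec:constr}, $(A,\fa)$ is an arbitrary adic $\K$-ring. The torsion functor on left modules is $\Gamma$, and its derived functors are
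\[ \Hm^i_{\fa}(M)=\varinjlim\nolimits_n\Ext^i_A(\Ab_n,M). \]
They commute with filtered colimits. Hence $\lcd(A)=\sup\{i\mid\Hm^i_{\fa}\neq0\}$ can be computed on finite modules.

\begin{dfn}
The ring $A$ satisfies the {\em left special $\chi$ condition} if each $\Ext^i_A(\Ab,A)$ is torsion as a right module.
\end{dfn}

These right modules are finite. So by Lemma \ref{lem:settings}, in the settings (C) and (G) the special condition says exactly that they are $\K$-finite. In particular it follows from the left $\chi$ condition.

\begin{lem} \label{lem:dev}
Let $M$ be a module, $N$ a finite torsion module, and $i\geq0$.
\begin{enumerate}
\item If $\Ext^q_A(\Ab,M)$ is $\K$-finite for all $q\le i$, then so is $\Ext^q_A(N,M)$.
\item If $\Ext^q_A(\Ab,A)$ is right torsion for all $q\le i$, then so is $\Ext^q_A(N,A)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\fa N=0$. Write $N=F/N'$ with $F$ a finite free $\Ab$-module. Now use induction on $q$ and the exact sequence
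\[ \Ext^{q-1}_A(N',M)\to\Ext^q_A(N,M)\to\Ext^q_A(F,M). \qedhere \]
\end{proof}

\begin{lem} \label{lem:degreewise}
In the setting \textup{(G)}, assume the left special $\chi$ condition. Then for each $i$ the homogeneous components $\Hm^i_{\fa}(A)_j$ are $\K$-finite, and they vanish for $j\gg0$.
\end{lem}

\begin{proof}
Choose $c$ such that $\Ext^q_A(\Ab,A)$ vanishes in degrees $>c$ for all $q\le i$. The induction above gives the same bound for every finite $\Ab$-module placed in degree $0$. So $\Ext^i_A(A_{\ge n}/A_{>n},A)$ vanishes in degrees $>c-n$. Now $\Hm^i_{\fa}(A)$ is the colimit of the $\K$-finite modules $\Ext^i_A(A/A_{\ge n},A)$. They vanish in degrees $>c$, and in any fixed degree the transition maps are eventually surjective.
\end{proof}

\section{Derived Torsion without Flatness} \label{sec:tors}

Choose a surjective quasi-isomorphism of DG $\K$-rings $\At\to A$, where $\At$ is nonpositive and semi-free. Then $\At$ is K-projective over $\K$. Restriction is an equivalence $\D(A)\to\D(\At)$, and we identify these categories; likewise for right modules. As in \cite{Ye3} we define
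\[ \D(A^{\en}):=\D(\At\ot_{\K}\At^{\op}). \]
Any two semi-free resolutions are related by a quasi-isomorphism over $A$, so they give equivalent categories. If $A$ is flat over $\K$, we get the derived category of the ring $A\ot_{\K}A^{\op}$.

We shall use the following standard facts; see \cite[Section 14.3]{Ye2}. A K-injective DG $\At$-bimodule is K-injective on each side. A K-projective one is K-projective on each side, and over $\K$. Therefore $\Lot_A$, $\RHom_A$ and $\RHom_{A^{\op}}$ are defined on $\D(A^{\en})$. They obey the usual associativity and adjunction formulas, and they commute with restriction to one side. The restriction functors detect isomorphisms.

For $M$ in $\D(A)$ or in $\D(A^{\en})$, take a K-injective resolution $M\to I$ over $\At$ or $\At\ot_{\K}\At^{\op}$ respectively, and put
\[ \RG(M):=\bigcup\nolimits_n\Hom_{\At}(\Ab_n,I)\subseteq I. \]
The inclusion gives a natural morphism $\sigma_M:\RG(M)\to M$. The $n$-th term of the union represents $\RHom_A(\Ab_n,M)$. So $\RG$ commutes with restriction, and on $\D(A)$ it is the right derived functor of $\Gamma$. The right-sided versions are denoted by $\RG^{\circ}$ and $\sigma^{\circ}$. We call a complex left torsion, or right torsion, if all its cohomology modules are so.

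\begin{lem} \label{lem:tors} \mbox{}
\begin{enumerate}
\item The functor $\Gamma$ sends injective modules to injective modules.
\item Let $M$ belong to $\D^+(A)$ or $\D^+(A^{\en})$. Then $\RG(\sigma_M)$ is an isomorphism. If $M$ is left torsion, then $\sigma_M$ is an isomorphism.
\item Let $X$ and $M$ both belong to one of these two categories, with $X$ left torsion. Then each morphism $X\to M$ factors uniquely through $\sigma_M$. In particular $\RHom_A(X,\sigma_M)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $I$ be injective and let $L\subseteq A$ be a left ideal. By the Artin--Rees property, a homomorphism $L\to\Gamma(I)$ kills $L\cap\fa^m$ for some $m$. Extend it by zero on $\fa^m$, and then to a homomorphism $A\to I$. The extension takes values in $\Gamma(I)$, so Baer's criterion applies.

(2) We may work in $\D^+(A)$. If $I$ is a bounded below injective resolution of $M$, then $\Gamma(I)$ is a complex of injectives, and this gives the first claim. By (1), a torsion module has a resolution by torsion injectives, so it is $\Gamma$-acyclic. The second claim follows from the hypercohomology spectral sequence.

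(3) A morphism $f:X\to M$ lifts to $\RG(f)\circ\sigma_X^{-1}$. If $g:X\to\RG(M)$ satisfies $\sigma_M\circ g=0$, then $\RG(g)=0$ by (2). Hence $g\circ\sigma_X=0$, and so $g=0$.
\end{proof}

The following objects and morphisms of $\D^+(A^{\en})$ are used throughout:
\[ P:=\RG(A),\quad \rho:=\sigma_A, \qquad P^{\circ}:=\RG^{\circ}(A),\quad\rho^{\circ}:=\sigma^{\circ}_A . \]
The next proposition is the case of symmetry of derived torsion that we need; compare \cite{VdB} and \cite[Theorem 0.7]{VY}.

\begin{prop} \label{prop:sym}
The left special $\chi$ condition holds if and only if $P$ is right torsion. If both special $\chi$ conditions hold, there is a unique isomorphism $\epsilon:P\to P^{\circ}$ in $\D(A^{\en})$ with $\rho^{\circ}\circ\epsilon=\rho$.
\end{prop}

\begin{proof}
If the left condition holds, then $P$ is right torsion by Lemma \ref{lem:dev}(2). Conversely, suppose $P$ is right torsion. We have $\RHom_A(\Ab,A)\cong\RHom_A(\Ab,P)$. As a right module, each $\Ext^p_A(\Ab,\Hm^q(P))$ is a subquotient of a finite sum of copies of $\Hm^q(P)$. Hence $\RHom_A(\Ab,A)$ is right torsion.

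If both conditions hold, then $P$ and $P^{\circ}$ are torsion on both sides. By Lemma \ref{lem:tors}(3) and its right-sided version, $\rho$ and $\rho^{\circ}$ factor uniquely through each other. By the same uniqueness, the two factorizations are mutually inverse.
\end{proof}

\section{Derived Completion on the Opposite Side} \label{sec:GM}

Over a commutative noetherian ring, the tower $\{\Ab_n\}$ can be replaced by a tower of Koszul complexes. The next lemma is our substitute for this. The truncation argument in it is a familiar one; cf.\ \cite{BV}.

\begin{lem} \label{lem:perf}
Assume that $\lcd(A)\le d$. For each $n$ there is $m\ge n$ such that the projection $\Ab_m\to\Ab_n$ factors in $\D(A)$ through a complex of finite free modules concentrated in degrees $[-d,0]$.
\end{lem}

\begin{proof}
Truncating a resolution of $\Ab_n$ by finite free modules gives a distinguished triangle
\[ F\to\Ab_n\to\Omega[d+1]\to F[1], \]
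where $F$ is a complex of the required form and $\Omega$ is a module. Since $\Hm^{d+1}_{\fa}(\Omega)=0$, the class of the second arrow vanishes in $\Ext^{d+1}_A(\Ab_m,\Omega)$ for large $m$.
\end{proof}

\begin{lem} \label{lem:pro}
Assume that $\lcd(A)<\infty$. Let $\theta$ be a morphism between additive functors from $\D(A)$ to abelian groups, which is bijective on perfect complexes. If the functors are contravariant, the maps $\theta(\Ab_n)$ induce a bijection on $\varinjlim$. If they are covariant, these maps induce bijections on $\varprojlim$ and $\varprojlim^1$.
\end{lem}

\begin{proof}
The kernel and cokernel of $\theta$ are functors that vanish on perfect complexes. By Lemma \ref{lem:perf} they turn $\{\Ab_n\}$ into systems in which, for every $n$, the transition map between the indices $n$ and $m$ is zero for $m\gg n$.
\end{proof}

Let $\LLa$ be the left derived functor of $\fa$-adic completion. For $X\in\D(A^{\op})$ a semi-free resolution shows that
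\[ \LLa(X)\cong\holim_n\,(X\Lot_A\Ab_n), \]
and similarly for left modules. We call $X$ {\em complete} if $X\to\LLa(X)$ is an isomorphism. Complete complexes form a triangulated subcategory. It contains all bounded above complexes of finite free modules.

\begin{thm}[Greenlees--May Duality across Sides] \label{thm:GM}
Assume that $\lcd(A)<\infty$.
\begin{enumerate}
\item For $M\in\D(A)$ there is a natural isomorphism $P\Lot_AM\cong\RG(M)$, compatible with the morphisms to $M$.
\item For $X\in\D(A^{\op})$ there is a natural isomorphism $\LLa(X)\cong\RHom_{A^{\op}}(P,X)$, compatible with the morphisms from $X$.
\end{enumerate}
\end{thm}

For flat rings, item (1) is a case of \cite[Theorem 0.4]{VY}. For commutative rings, item (2) is the theorem of \cite{GM}.

\begin{proof}
Fix a K-injective bimodule resolution $\At\to I$. Let $P_n:=\Hom_{\At}(\Ab_n,I)\subseteq I$, so that $P=\bigcup P_n$.

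(1) Take $M$ to be semi-free over $\At$. Then $M\to I\ot_{\At}M$ is a quasi-isomorphism. Choose a K-injective resolution $I\ot_{\At}M\to I'$. We obtain compatible homomorphisms
\[ P_n\ot_{\At}M\to\Hom_{\At}(\Ab_n,I'). \]
Their colimit is a natural morphism $P\Lot_AM\to\RG(M)$ over $M$. The $n$-th homomorphism represents the evaluation morphism
\[ \RHom_A(N,A)\Lot_AM\to\RHom_A(N,M) \]
at $N=\Ab_n$. This morphism is natural in $N\in\D(A)$, and it is invertible for perfect $N$. Now apply Lemma \ref{lem:pro} to its cohomology.

(2) Take $X$ to be semi-free over $\At^{\op}$, and choose a K-injective resolution $X\ot_{\At}I\to I'$. The formula $x\ot a\mapsto(y\mapsto x\ot ay)$ defines compatible homomorphisms of right DG modules
\[ X\ot_{\At}\Ab_n\to\Hom_{\At^{\op}}(P_n,I'). \]
The homotopy limit of the targets is $\RHom_{A^{\op}}(P,X)$. So we get a natural morphism $\LLa(X)\to\RHom_{A^{\op}}(P,X)$ under $X$. The $n$-th homomorphism represents the morphism
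\[ X\Lot_AN\to\RHom_{A^{\op}}\bigl(\RHom_A(N,A),X\bigr) \]
at $N=\Ab_n$. Again this is natural in $N$ and invertible for perfect $N$. Lemma \ref{lem:pro} and the Milnor exact sequences finish the proof.
\end{proof}

\begin{cor} \label{cor:U}
Assume that $\lcd(A)<\infty$, and let $U$ be the cone of $\rho:P\to A$. Then $U\Lot_AM=0$ for every torsion complex $M\in\D^+(A)$. In particular $U\Lot_A\Ab_n=0$ for all $n$, and $P\Lot_AP\cong P$ in $\D(A^{\en})$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:GM}(1) with Lemma \ref{lem:tors}(2).
\end{proof}

\section{Construction of the Balanced Dualizing Complex} \label{sec:constr}

The complex of bimodules $A^{\vee}$ is bounded, and its terms are injective on both sides. Its left and right torsion subcomplexes are both equal to
\[ A^*:=\varinjlim\nolimits_n\,(\Ab_n)^{\vee}. \]
Thus $A^*\cong\RG(A^{\vee})\cong\RG^{\circ}(A^{\vee})$. By Lemma \ref{lem:tors}(1), the terms of $A^*$ are injective on both sides. In the setting (C), if $\K$ is local and $J$ is normalized, then $A^*$ is quasi-isomorphic to the continuous Matlis dual of $A$. In the setting (G) over a field it is the graded dual of $A$.

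The next definition is that of \cite{Ye1}, read in the category $\D(A^{\en})$.

\begin{dfn} \label{dfn:DC}
An object $R\in\D^{\mathrm{b}}(A^{\en})$ is a {\em dualizing complex} if the following hold.
\begin{enumerate}
\item Its cohomology bimodules are finite on both sides.
\item It has finite injective dimension on both sides.
\item The homothety morphisms $A\to\RHom_A(R,R)$ and $A\to\RHom_{A^{\op}}(R,R)$ are isomorphisms.
\end{enumerate}
It is {\em balanced} if moreover $\RG(R)\cong A^*\cong\RG^{\circ}(R)$ in $\D(A^{\en})$.
\end{dfn}

A dualizing complex induces a duality $\RHom_A(-,R)$ between $\D^{\mathrm{b}}_{\mathrm{f}}(A)$ and $\D^{\mathrm{b}}_{\mathrm{f}}(A^{\op})$, the bounded derived categories with finite cohomology. The usual argument applies: the biduality morphisms are invertible on $A$, and the functors involved have finite cohomological dimension.

To prove finiteness of cohomology we use a derived Nakayama lemma. For its commutative form see \cite{PSY}.

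\begin{lem} \label{lem:nak}
Let $X\in\D^-(A^{\op})$ be complete, and suppose that $X\Lot_A\Ab$ has finite cohomology modules. Then $X$ has finite cohomology modules.
\end{lem}

\begin{proof}
First we claim that a complete complex $Y$ with $Y\Lot_A\Ab\in\D^{\le s}$ lies in $\D^{\le s}$. Indeed, $Y\Lot_AN\cong(Y\Lot_A\Ab)\Lot_{\Ab}N$ lies in $\D^{\le s}$ for every $\Ab$-module $N$. So all the complexes $Y\Lot_A\Ab_n$ lie in $\D^{\le s}$, and the transition maps are surjective on $\Hm^s$. The Milnor sequence gives the claim.

Say $X\in\D^{\le s}$. The module $\Hm^s(X)\ot_A\Ab=\Hm^s(X\Lot_A\Ab)$ is finite. Choose a finite free module $F$ and a morphism $F[-s]\to X$ that maps $F$ onto it. The cone $X'$ satisfies the hypotheses of the lemma, and $X'\Lot_A\Ab\in\D^{\le s-1}$. By the claim, $X'\in\D^{\le s-1}$. Hence $\Hm^s(X)$ is a quotient of $F$. For $i<s$ the module $\Hm^i(X)$ embeds in $\Hm^i(X')$, and induction on $s-i$ shows that it is finite.
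\end{proof}

\begin{lem} \label{lem:finite}
If the left special $\chi$ condition holds, then the cohomology bimodules of $P^{\vee}$ are finite right modules.
\end{lem}

\begin{proof}
Let $I$ be an injective resolution of the left module $A$. In $\D(A^{\op})$ the complex $P^{\vee}$ is represented by the bounded above complex $X:=\Gamma(I)^{\vee}$. For a finite left module $N$ there is a natural isomorphism of complexes
\[ X\ot_AN\cong\Hom_A(N,\Gamma(I))^{\vee}. \]
Since $\Gamma(I)$ consists of injectives, $X$ consists of flat modules. Taking $N=\Ab_n$ we get $X\ot_A\Ab_n\cong\Hom_A(\Ab_n,I)^{\vee}$. This is a surjective tower with limit $X$, so $X$ is complete. Also $X\Lot_A\Ab\cong\RHom_A(\Ab,A)^{\vee}$. This has $\K$-finite cohomology modules, because each $\Ext^i_A(\Ab,A)$ is a finite torsion right module. Now use Lemma \ref{lem:nak}.
\end{proof}

\begin{thm} \label{thm:suff}
Let $(A,\fa)$ be an adic $\K$-ring. Assume that both special $\chi$ conditions hold, and that $\lcd(A)$ and $\lcd(A^{\op})$ are finite. Then $R:=P^{\vee}$ is a balanced dualizing complex. For $M\in\D(A)$ there is a natural isomorphism
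\begin{equation} \label{eqn:LD}
\RHom_A(M,R)\cong\RG(M)^{\vee}.
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{prop:sym} we have $R\cong(P^{\circ})^{\vee}$. So it suffices to check each condition of Definition \ref{dfn:DC} on one side.

The complex $R$ is bounded, and its cohomology is finite on the right by Lemma \ref{lem:finite}. Adjunction gives $\RHom_A(M,R)\cong(P\Lot_AM)^{\vee}$, so (\ref{eqn:LD}) follows from Theorem \ref{thm:GM}(1). Since $\lcd(A)$ is finite and $J$ is bounded, (\ref{eqn:LD}) shows that $R$ has finite injective dimension on the left.

Let $\eta:=\rho^{\vee}:A^{\vee}\to R$. The morphism $\RHom_A(\Ab_n,\eta)$ is the dual of $P\Lot_A\Ab_n\to\Ab_n$, so it is invertible by Corollary \ref{cor:U}. Passing to the colimit, we see that $\RG(\eta):A^*\to\RG(R)$ is an isomorphism in $\D(A^{\en})$.

It remains to treat the homothety morphism $h:A\to\RHom_A(R,R)$. Let $\iota:A^*\to A^{\vee}$ be the inclusion, let $h':A\to\RHom_A(A^*,A^{\vee})$ be its adjoint, and put $\beta:=\eta\circ\iota$. Then
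\[ \RHom_A(\beta,R)\circ h=\RHom_A(A^*,\eta)\circ h', \]
since both sides are adjoint to $\beta$. As $\RG(\beta)$ is invertible, so is $\RHom_A(\beta,R)$, by (\ref{eqn:LD}). As $A^*$ is torsion and $\RG(\eta)$ is invertible, so is $\RHom_A(A^*,\eta)$, by Lemma \ref{lem:tors}(3). Finally $h'$ is the evaluation map
\[ A=\varprojlim\Ab_n\to\varprojlim\,(\Ab_n)^{\vee\vee}=(A^*)^{\vee}. \]
It is the limit of quasi-isomorphisms between two surjective towers, and hence it is a quasi-isomorphism. Therefore $h$ is invertible.
\end{proof}

\section{The Existence Theorem} \label{sec:main}

In this section and the next, $A$ is in one of the settings (C) and (G). We first prove a converse to Theorem \ref{thm:suff}, and then transfer finite dimensionality between the sides.

\begin{prop} \label{prop:conv}
Suppose $R$ is a balanced dualizing complex over $A$. Then $A$ satisfies $\chi$ and has finite local cohomological dimension on both sides, and $R\cong P^{\vee}$ in $\D(A^{\en})$.
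\end{prop}

\begin{proof}
For a torsion complex $N\in\D^+(A)$, Lemma \ref{lem:tors}(3) gives natural isomorphisms
\begin{equation} \label{eqn:torsdual}
\RHom_A(N,R)\cong\RHom_A(N,A^*)\cong\RHom_A(N,A^{\vee})\cong N^{\vee}.
\end{equation}
When $N\in\D^+(A^{\en})$ these are isomorphisms in $\D(A^{\en})$.

Let $M$ be a finite module, and put $X:=\RHom_A(M,R)\in\D^{\mathrm{b}}_{\mathrm{f}}(A^{\op})$. Duality and (\ref{eqn:torsdual}) give isomorphisms
\[ \Ext^i_A(\Ab_n,M)\cong\Ext^i_{A^{\op}}\bigl(X,(\Ab_n)^{\vee}\bigr)\cong\Hm^i\bigl((X\Lot_A\Ab_n)^{\vee}\bigr), \]
compatible in $n$. The last module is $\K$-finite, so the left $\chi$ condition holds. In the colimit we get $\Hm^i_{\fa}(M)\cong\Ext^i_{A^{\op}}(X,A^*)$. Now $A^*$ is a bounded complex of injective right modules, and the cohomology of $X$ has a lower bound independent of $M$. Hence $\lcd(A)<\infty$. The same argument works on the right.

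By Proposition \ref{prop:sym} we now have $P\cong P^{\circ}$. As a complex of left modules $R$ is complete, because it lies in $\D^{\mathrm{b}}_{\mathrm{f}}(A)$. So Theorem \ref{thm:GM}(2), applied to $A^{\op}$, shows that the morphism $R\to\RHom_A(P^{\circ},R)$ in $\D(A^{\en})$ is invertible. By (\ref{eqn:torsdual}) its target is isomorphic to $P^{\vee}$.
\end{proof}

\begin{prop} \label{prop:oneside}
Assume that $A$ satisfies the left and right $\chi$ conditions. Then $\lcd(A^{\op})=\lcd(A)$.
\end{prop}

\begin{proof}
By symmetry it is enough to assume that $\lcd(A)\le d<\infty$, and to prove that $\lcd(A^{\op})\le d$. The complex $P$ is bounded and right torsion, and it lies in $\D^{\le d}$. Let $U$ be the cone of $\rho$.

\medskip\noindent
Step 1. We show that $W:=\Ab\Lot_AU$ is zero.

We have $W^{\vee}\cong\RHom_{A^{\op}}(\Ab,U^{\vee})\in\D^+(A^{\en})$. Consider the distinguished triangle $U^{\vee}\to A^{\vee}\to P^{\vee}\to U^{\vee}[1]$. The complex $\RHom_{A^{\op}}(\Ab,A^{\vee})\cong\Ab^{\vee}$ has $\K$-finite cohomology modules. So does $\RHom_{A^{\op}}(\Ab,P^{\vee})$, by Lemma \ref{lem:finite} and the right $\chi$ condition. Hence the bimodules $\Hm^i(W^{\vee})$ are $\K$-finite. They are killed by $\fa$ on the right, because $W$ is represented by a complex of left $\Ab$-modules. By Lemma \ref{lem:settings} they are left torsion.

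On the other hand, Corollary \ref{cor:U} gives
\[ \RHom_A(\Ab,W^{\vee})\cong(W\Lot_A\Ab)^{\vee}=0. \]
If $W^{\vee}$ were nonzero, its lowest nonzero cohomology would be a torsion module $H$ with $\Hom_A(\Ab,H)=0$. This is impossible, so $W^{\vee}=0$.

In the setting (C) the ring $\Ab$ is semisimple. So in $\D(A)$ the complex $W$ is a direct sum of shifts of simple modules. Each of these has a nonzero dual, and therefore $W=0$. In the setting (G), use Lemma \ref{lem:degreewise} and a resolution of $\Ab$ by finite free right modules. They show that each homogeneous component of $W$ has $\K$-finite cohomology modules. Hence $W\cong W^{\vee\vee}=0$.

\medskip\noindent
Step 2. For $X\in\D(A^{\op})$ let $\Loc(X)$ be the localizing subcategory it generates, and put $\mathsf{L}:=\Loc(\Ab)$. Then $\mathsf{L}$ contains all right $\Ab$-modules. Taking extensions and homotopy colimits, we see that it contains all torsion modules, and all torsion complexes in $\D^+(A^{\op})$. In particular $P\in\mathsf{L}$. For every right module $N$ we have $N\Lot_AP\in\Loc(P)$. By Step 1 this gives $\Ab\cong\Ab\Lot_AP\in\Loc(P)$. Therefore $\mathsf{L}=\Loc(P)$.

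\medskip\noindent
Step 3. Let $N$ be a right module. Consider the two morphisms
\[ \RG^{\circ}(N)\to N \qquad\text{and}\qquad N\Lot_AP\to N . \]
Both sources belong to $\mathsf{L}$. The cone of the first is right orthogonal to $\Ab$, by Lemma \ref{lem:tors}(3). The cone of the second is right orthogonal to $P$, since Theorem \ref{thm:GM}(2) and Corollary \ref{cor:U} give
\[ \RHom_{A^{\op}}(P,N\Lot_AU)\cong\holim_n\,(N\Lot_AU\Lot_A\Ab_n)=0. \]
By Step 2 both cones are right orthogonal to $\mathsf{L}$. So both sources represent the functor $\Hom_{\D(A^{\op})}(-,N)$ on $\mathsf{L}$, and they are isomorphic. Thus $\RG^{\circ}(N)\cong N\Lot_AP\in\D^{\le d}$.
\end{proof}

\begin{thm}[Existence] \label{thm:main}
Let $A$ be in one of the settings \textup{(C)} and \textup{(G)}. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $A$ has a balanced dualizing complex.
\item[(ii)] $A$ satisfies the left and right $\chi$ conditions, and at least one of $\lcd(A)$ and $\lcd(A^{\op})$ is finite.
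\item[(iii)] $A$ satisfies the left and right special $\chi$ conditions, and both $\lcd(A)$ and $\lcd(A^{\op})$ are finite.
\end{enumerate}
When they hold, every balanced dualizing complex is isomorphic to $\RG(A)^{\vee}$, the local duality formula \textup{(\ref{eqn:LD})} holds, and $\lcd(A)=\lcd(A^{\op})$.
\end{thm}

\begin{proof}
Proposition \ref{prop:conv} gives (i) $\Rightarrow$ (ii), Proposition \ref{prop:oneside} gives (ii) $\Rightarrow$ (iii), and Theorem \ref{thm:suff} gives (iii) $\Rightarrow$ (i). The same three results contain the final assertions.
\end{proof}

When $\lcd(A)$ is finite, Theorem \ref{thm:GM}(1) shows that $G=\RHom_A(P,-)$ is right adjoint to $\RG$ on $\D(A)$.

\begin{thm}[Abstract and Adic Completion] \label{thm:GL}
Assume that $\lcd(A)$ and $\lcd(A^{\op})$ are finite. The functors $G,\LLa:\D(A)\to\D(A)$ are isomorphic if and only if $A$ has a balanced dualizing complex. In that case the cohomological dimension of $G$ is at most $\lcd(A)$.
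\end{thm}

\begin{proof}
Theorem \ref{thm:GM}(2), applied to $A^{\op}$, says that $\LLa\cong\RHom_A(P^{\circ},-)$.

Suppose $A$ has a balanced dualizing complex. Then $P\cong P^{\circ}$, so $G\cong\LLa$. Put $d:=\lcd(A)=\lcd(A^{\op})$, and let $M$ have cohomology in degrees $[a,b]$. By Lemma \ref{lem:perf} for $A^{\op}$, the towers $\Hm^i(\Ab_n\Lot_AM)$ are pro-zero for $i\notin[a-d,b]$. For $i=b$ the tower is surjective. So $\LLa(M)$ has cohomology in degrees $[a-d,b]$.

Conversely, suppose that $G\cong\LLa$. By the Yoneda lemma $P\cong P^{\circ}$ in $\D(A)$, so $P^{\circ}$ is left torsion. By Lemma \ref{lem:tors}(3) there is $f:P^{\circ}\to P$ in $\D(A^{\en})$ with $\rho\circ f=\rho^{\circ}$, and $\RHom_A(P^{\circ},\rho)$ is invertible. The morphism $\RHom_A(P^{\circ},\rho^{\circ})\cong\LLa(\rho^{\circ})$ is invertible too, by Corollary \ref{cor:U} for $A^{\op}$. Hence in $\D(A)$ the cone of $f$ is right orthogonal to $P^{\circ}$, and so also to $P$. But this cone lies in the triangulated subcategory generated by these two objects. It must be zero.

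Thus $P\cong P^{\circ}$ in $\D(A^{\en})$, and both complexes are torsion on both sides. By Proposition \ref{prop:sym}, condition (iii) of Theorem \ref{thm:main} holds.
\end{proof}

\begin{exa}
S. Sierra \cite{Si} shows that sufficiently general idealizers in twisted homogeneous coordinate rings are noetherian connected graded domains, which have finite cohomological dimension on both sides and fail the $\chi$ condition. By Theorem \ref{thm:GL}, for all these rings $G\not\cong\LLa$.
\end{exa}

\begin{rem} \label{rem:limits}
We do not know whether the hypothesis on $\lcd$ in Theorem \ref{thm:main}(ii) can be dropped altogether. Over a field, the finiteness of this dimension for all noetherian graded algebras is a question of \cite[p.~194]{SV}, and we do not settle it. Nor do we know whether $\chi$ on one side would suffice. Also, Wu and Zhang \cite{WZ} work over a field but allow residue rings that are not finite over it, assuming a Morita duality. That case is not covered here.
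\end{rem}

\section{Reduction Modulo Central Elements} \label{sec:lift}

Theorem \ref{thm:main} turns existence into a statement about one-sided modules, where flatness over $\K$ plays no role. We now verify this statement by adapting the change of rings arguments of \cite[Section 8]{AZ}.

\begin{lem} \label{lem:change}
Let $B$ be a quotient ring of $A$, let $\fb:=\fa B$, and let $M$ be a $B$-module. Then $\Hm^i_{\fa}(M)\cong\Hm^i_{\fb}(M)$. The modules $\Ext^i_A(\Ab,M)$ are $\K$-finite for all $i$ if and only if the modules $\Ext^i_B(B/\fb,M)$ are.
\end{lem}

\begin{proof}
There are spectral sequences
\[ E_2^{p,q}=\Ext^p_B\bigl(\Tor^A_q(B,\Ab_n),M\bigr)\Longrightarrow\Ext^{p+q}_A(\Ab_n,M). \]
If $F$ is a finite free right module and $N\subseteq F$, then $\Tor_1^A(F/N,\Ab_n)=(N\cap F\fa^n)/N\fa^n$. This tower is pro-zero by the Artin--Rees property. By dimension shifting, so is $\{\Tor^A_q(B,\Ab_n)\}$ for each $q>0$. The first claim follows on passing to the colimit.

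For the second claim take $n=1$. The bimodules $\Tor^A_q(B,\Ab)$ are $\K$-finite and right torsion. By Lemma \ref{lem:settings} they are finite torsion left $B$-modules. If all $E_2^{p,0}=\Ext^p_B(B/\fb,M)$ are $\K$-finite, then so are all $E_2^{p,q}$, by Lemma \ref{lem:dev}, and so is the abutment.

Conversely, suppose the abutment is $\K$-finite. Assume inductively that $E_2^{p',0}$ is $\K$-finite for $p'<p$. By Lemma \ref{lem:dev} the same holds for all $E_2^{p',q}$ with $p'<p$. All differentials into position $(p,0)$ come from these terms, and $E_{\infty}^{p,0}$ is $\K$-finite. Hence $E_2^{p,0}$ is $\K$-finite.
\end{proof}

\begin{thm}[Reduction] \label{thm:lift}
If $A$ has a balanced dualizing complex, then so does every quotient ring of $A$. Conversely, if $x\in\fa$ is central, and homogeneous in the setting \textup{(G)}, and if $B:=A/xA$ has a balanced dualizing complex, then so does $A$.
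\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm:main} and Lemma \ref{lem:change}. For the second we verify condition (ii) of that theorem on the left; the right side is the same.

Let $M$ be a finite $A$-module. Its $x$-power torsion submodule has a finite filtration by finite $B$-modules, and Lemma \ref{lem:change} applies to them. So we may assume that $x$ is injective on $M$. Consider the long exact sequences coming from
\[ 0\to M\xrightarrow{\,x\,}M\to M/xM\to0 . \]
For $i>\lcd(B)+1$ the element $x$ acts injectively on the torsion module $\Hm^i_{\fa}(M)$, which is therefore zero. Since $x$ acts as zero on $\Ext^i_A(\Ab,M)$, this module is, up to a twist, a quotient of $\Ext^{i-1}_A(\Ab,M/xM)$. The latter is $\K$-finite by Lemma \ref{lem:change}.
\end{proof}

\begin{cor} \label{cor:field}
In the setting \textup{(C)}, let $\fn$ be the kernel of $\K\to\Ab$. Then $A$ has a balanced dualizing complex if and only if $A/\fn A$ has one. The latter ring is an algebra over $\K/\fn$, which is a finite product of fields.
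\end{cor}

\begin{proof}
Apply Theorem \ref{thm:lift} successively to a finite set of generators of $\fn$.
\end{proof}

\begin{cor} \label{cor:PI}
A ring in either setting that satisfies a polynomial identity has a balanced dualizing complex.
\end{cor}

\begin{proof}
By noetherian induction we may assume this for all proper quotients of $A$. If $A$ is not prime, then two nonzero ideals have product zero. Each finite module is then an extension of finite modules over these two quotients, and Lemma \ref{lem:change} gives condition (ii) of Theorem \ref{thm:main}. If $\fa=0$, that condition is trivial. If $A$ is prime and $\fa\ne0$, then $\fa$ contains a nonzero central element \cite[13.6.4]{MR}. In the graded case we can take it to be homogeneous. Now use Theorem \ref{thm:lift}.
\end{proof}

\begin{exa}
Let $A$ be a complete semilocal noetherian ring, whose residue ring is finite of characteristic $p$, and take $\K=\Z_p$. Suppose $A/pA$ is commutative, or more generally satisfies a polynomial identity. By the two corollaries, $A$ has a balanced dualizing complex. The ring $A$ itself need not satisfy any identity, and we do not need to present it as a quotient of a Gorenstein ring. If $A$ has no $p$-torsion, then the dualizing complex is an ordinary complex of $A$-bimodules.
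\end{exa}

\section{Rigid Dualizing Complexes over Filtered Rings} \label{sec:rigid}

In this section $A$ is a central $\K$-ring with an exhaustive ring filtration by $\K$-submodules $F_0A\subseteq F_1A\subseteq\cdots$. Dualizing complexes are defined by conditions (1)--(3) of Definition \ref{dfn:DC}. Following \cite{VdB}, we call a dualizing complex $R$ {\em rigid relative to $\K$} if there is an isomorphism
\[ R\cong\RHom_{A^{\en}}(A,R\Lot_{\K}R) \]
in $\D(A^{\en})$. The $\RHom$ is taken for the outside bimodule structure of $R\Lot_{\K}R$, and the inside structure acts on the result.

\begin{thm}[Rigid Dualizing Complexes] \label{thm:rigid}
Assume that $\gr(A)$ is in the setting \textup{(G)} and satisfies the conditions of Theorem \textup{\ref{thm:main}}. Then $A$ has a dualizing complex. If $\K$ is regular, then $A$ has a rigid dualizing complex relative to $\K$.
\end{thm}

As in \cite{VdB} and \cite{YZ}, we pass through the Rees ring $C:=\bigoplus_jF_jA\cdot t^j$. Since $t$ is central and $C/tC=\gr(A)$, the Hilbert basis argument shows that $C$ is noetherian. By Theorem \ref{thm:lift}, $C$ satisfies condition (iii) of Theorem \ref{thm:main}.

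That condition does not mention the base ring, and we now change the base to the graded ring $\LL:=\K[t]$. For its dualizing complex we take a bounded graded injective resolution of $J\ot_{\K}\LL$. If $\K$ is regular, we first choose $J$ quasi-isomorphic to $\K$; in this case $\K$ and $\LL$ have finite global dimension.

Choose a semi-free DG $\LL$-ring resolution $\Ct\to C$ with generators of nonnegative internal degree. Put $\Ct^{\en}:=\Ct\ot_{\LL}\Ct^{\op}$, and let $P:=\RG(C)\in\D(\Ct^{\en})$. By Theorem \ref{thm:suff} over $\LL$, the dual $R_C$ of $P$ is a dualizing complex over $C$ in the graded sense. If $\K$ is regular, then $R_C=\RHom_{\LL}(P,\LL)$.

\begin{lem} \label{lem:rigidC}
If $\K$ is regular, then $R_C\cong\RHom_{\Ct^{\en}}(C,R_C\Lot_{\LL}R_C)$ in $\D(\Ct^{\en})$.
\end{lem}

\begin{proof}
Take $P$ to be K-projective over $\Ct^{\en}$. There is a K\"unneth morphism
\[ \kappa:R_C\Lot_{\LL}R_C\to\Hom_{\LL}(P\ot_{\LL}P,\LL), \]
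which respects all four actions of $\Ct$. We claim that it is a quasi-isomorphism.

By Lemma \ref{lem:degreewise} and the regularity of $\K$, each homogeneous component of $P$ is a perfect complex over $\K$, and those of large degree are acyclic. The same then holds for $Q:=P\Lot_{\LL}\K$. The morphism $\kappa\Lot_{\LL}\K$ is the K\"unneth morphism of $Q$ over $\K$. In each internal degree it is a finite sum of K\"unneth morphisms of perfect complexes, so it is invertible. Hence $t$ acts bijectively on the cohomology of the cone of $\kappa$.

It now suffices to see that the source and target of $\kappa$ are acyclic in very negative internal degrees. For the source this holds because $R_C$ has bounded finite cohomology over $C$. For the target, note that $X:=P\ot_{\LL}P$ is the cone of the action of $t\ot1-1\ot t$ on $P\ot_{\K}P$. So $X_i$ is acyclic for $i\gg0$. There is a distinguished triangle
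\[ (X\ot_{\K}\LL)(-1)\to X\ot_{\K}\LL\to X\to (X\ot_{\K}\LL)(-1)[1]. \]
It shows that $\RHom_{\LL}(X,\LL)_j$ is built from the two complexes $\prod_i\RHom_{\K}(X_i,\LL_{i+j})$ and $\prod_i\RHom_{\K}(X_i,\LL_{i+j+1})$. Both vanish for $j\ll0$. This proves the claim.

The outside actions on $R_C\Lot_{\LL}R_C$ are dual to the inside actions on $P\ot_{\LL}P$. So adjunction and Corollary \ref{cor:U} give
\[ \RHom_{\Ct^{\en}}(C,R_C\Lot_{\LL}R_C)\cong\RHom_{\LL}(P\Lot_CP,\LL)\cong\RHom_{\LL}(P,\LL)=R_C. \qedhere \]
\end{proof}

We call a DG module {\em pseudo-finite} if it has a bounded above semi-free resolution with finitely many generators in each cohomological degree. The next lemma needs a proof, because $C\ot_{\LL}C^{\op}$ is not assumed to be noetherian.

\begin{lem} \label{lem:pf}
The DG $\Ct^{\en}$-module $C$ is pseudo-finite.
\end{lem}

\begin{proof}
Put $\Phi(M):=C_0\Lot_CM\Lot_CC_0$. Consider the objects $M\in\D^-(\Ct^{\en})$ such that each $\Hm^i(M)$ is bounded below in internal degree, and each $\Hm^i(\Phi(M))$ is $\K$-finite. They form a triangulated subcategory. It contains $C$ and $\Ct^{\en}$, because $\Phi(C)=C_0\Lot_CC_0$ and $\Phi(\Ct^{\en})=C_0\Lot_{\LL}C_0$.

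Let $M\in\D^{\le s}$ be such an object, and put $H:=\Hm^s(M)$. Then $C_0\ot_CH\ot_CC_0=\Hm^s(\Phi(M))$ is $\K$-finite. By the graded Nakayama lemma, $H$ is a finitely generated bimodule. So there is a morphism $F[-s]\to M$, with $F$ finite free over $\Ct^{\en}$, whose cone lies in $\D^{\le s-1}$. The cone belongs to the same subcategory. Starting from $M=C$ and iterating, we obtain the required resolution.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:rigid}}]
For a graded $\LL$-module $M$ let $M^{\flat}:=M/(t-1)M\cong M[t^{-1}]_0$. This functor is exact, and it turns $\ot_{\LL}$ into $\ot_{\K}$. Thus $\At:=\Ct^{\flat}$ is a semi-free resolution of $C^{\flat}=A$ over $\K$. We use it to define $\D(A^{\en})$.

Let $B$ be one of the DG rings $\Ct$, $\Ct^{\op}$ and $\Ct^{\en}$. Semi-free resolutions of the first argument give a natural morphism
\begin{equation} \label{eqn:flat}
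\RHom_B(M,N)^{\flat}\to\RHom_{B^{\flat}}(M^{\flat},N^{\flat}),
\end{equation}
which respects any further actions of $\Ct$. It is invertible if $M$ is pseudo-finite over $B$ and $N\in\D^+$. Indeed, $B$ is nonpositive, so we may truncate $N$ to a bounded below DG module. Then each term of the Hom complex is a finite sum of twists of terms of $N$.

Let $R:=R_C^{\flat}\in\D^{\mathrm{b}}(A^{\en})$. Its cohomology is finite on both sides. Every finite $A$-module has the form $M^{\flat}$ for a finite graded $C$-module $M$. So (\ref{eqn:flat}) shows that $R$ has finite injective dimension on the left, and likewise on the right. Since $R_C$ is pseudo-finite on each side, (\ref{eqn:flat}) also carries the homothety isomorphisms of $R_C$ to the homothety morphisms of $R$. Thus $R$ is a dualizing complex over $A$.

If $\K$ is regular, then $R_C\Lot_{\LL}R_C$ has bounded cohomology. By Lemma \ref{lem:pf} we may apply (\ref{eqn:flat}) to the isomorphism of Lemma \ref{lem:rigidC}. This gives $R\cong\RHom_{A^{\en}}(A,R\Lot_{\K}R)$.
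\end{proof}

\begin{cor}
Let $A$ be an $\N$-filtered ring such that $F_0A$ is a finitely generated abelian group, and $\gr(A)$ is a noetherian ring satisfying a polynomial identity. Then $A$ has a rigid dualizing complex relative to $\Z$.
\end{cor}

\begin{proof}
Combine Corollary \ref{cor:PI} with Theorem \ref{thm:rigid}.
\end{proof}

\end{document}
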